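\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\etab}{\bar{\eta}_{\mathrm{c}}}

\begin{document}
\title[H\"older index at a given point: a short proof]{A short proof of the
H\"older index at a given point for superprocess densities with stable branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Fleischmann, Mytnik, and Wachtel on the H\"older index of
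$(\alpha,1,\beta)$-superprocess densities at a given point is derived from a
single inequality for characteristic functions. No analysis of individual
jumps is needed, either for the H\"older continuity or for its optimality.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $0<\alpha\leq2$, $0<\beta<1$, $a\in\R$, and $b>0$. The
\emph{$(\alpha,1,\beta)$-superprocess} $X=\{X_t:t\geq0\}$ is the branching
process with values in the set $\mathcal{M}_{\mathrm f}$ of finite measures on
$\R$ whose log-Laplace equation reads
\begin{equation}
\frac{\dd}{\dd t}u\,=\,-(-\Delta)^{\alpha/2}u+au-bu^{1+\beta}.
\end{equation}
Throughout we suppose that $\alpha>1+\beta$. By Fleischmann, Mytnik, and
Wachtel \cite{FMW10}, and for $\alpha=2$ by Mytnik and Perkins \cite{MP03},
this is exactly the range in which $X_t(\dd x)$ has a \emph{continuous
density} $\tX_t$ at a fixed time $t>0$. The optimal index of \emph{local}
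H\"older continuity of $\tX_t$ was found in \cite{FMW10} to be
$\frac{\alpha}{1+\beta}-1$. At a \emph{given point} the density is more
regular, and the critical index is
\begin{equation}
\etab\,:=\,\min\{\gamma,1\},\qquad\text{where}\quad
\gamma\,:=\,\frac{1+\alpha}{1+\beta}-1.
\end{equation}
Our \emph{aim} is to give a short proof of this fact, which is Theorem~1.1 of
Fleischmann, Mytnik, and Wachtel \cite{FMW11}.

\begin{theorem}[\textbf{H\"older index at a given point}]\label{T}
Suppose $\alpha>1+\beta$, and let $t>0$, $z\in\R$, and
$X_0=\mu\in\mathcal{M}_{\mathrm f}$ be given.
\begin{description}
\item[(a) (H\"older continuity)] If $0<\eta<\etab$, then almost surely
\[
\sup_{0<|x-z|<\epsilon}\frac{|\tX_t(x)-\tX_t(z)|}{|x-z|^{\eta}}\,<\,\infty
\quad\text{for all }\epsilon>0.
\]
\item[(b) (Optimality)] If $\beta>(\alpha-1)/2$, then almost surely on
$\{\tX_t(z)>0\}$,
\[
\sup_{0<|x-z|<\epsilon}\frac{|\tX_t(x)-\tX_t(z)|}{|x-z|^{\etab}}\,=\,\infty
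\quad\text{for all }\epsilon>0.
\]
\end{description}
\end{theorem}

In \cite{FMW11}, the martingale part of a density increment is written as a
difference of two time-changed stable processes. Part (a) is obtained there by
bounding their jumps on a family of space-time regions. For part (b), one
locates big jumps of $X$ near $(t,z)$ and then has to rule out that other
jumps cancel their effect. Mytnik and Wachtel developed this method further to
compute the multifractal spectrum \cite{MW15}. Their later account
\cite{MW16}, written for $\alpha=2$, also determines indices larger than one
at given points, and it rests on the time change and on jump estimates as
well. The jump method shows which jumps cause the irregularity. The proof below
does not, but this information is not needed for Theorem~\ref{T}.

Our only tool is Lemma~\ref{L.freeze}. It bounds the error made in the
characteristic function of a stochastic integral when the density of $X$ is
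\emph{frozen} at a level $\xi$. The choice $\xi=0$ gives moments of order less
than $1+\beta$. They suffice for (a), because Kolmogorov's chaining on an
interval of length $r$ bounds the mean oscillation by the same power of $r$ as
a single increment. The choice $\xi=\tX_u(z)$, with $u$ close to $t$, shows
that the rescaled increment at $z$ has a mixed $(1+\beta)$-stable limit law,
even after restriction to an event. Since stable laws have unbounded support,
this gives (b), and the question of cancellation does not arise. The argument
also reaches the boundary case $\beta=(\alpha-1)/2$; see Remark~\ref{R}.

The ingredients have the following antecedents. The moment bound
(\ref{incr}) is essentially \cite[Corollary~2.7]{FMW10}, where it serves for
local H\"older continuity; moment methods were used before in \cite{MP03}. We
reprove it by the Fourier formula for absolute moments, as in von Bahr and
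Esseen \cite{BE65}. A gap between pointwise and uniform regularity is familiar
from self-similar stable processes, see Takashima \cite{Tak89}. It\^o's formula
is applied to real exponentials of the same stochastic integrals in the proof
of the time change, see \cite[Section~2]{MW16}. Freezing a noise coefficient is
a common device: Fournier and Printems \cite{FP10} use it to estimate
characteristic functions, and Foondun, Khoshnevisan, and Mahboubi \cite{FKM15}
to describe spatial increments of heat equations with Gaussian noise. Finally,
limit laws that persist on events are the stable limits of R\'enyi
\cite{Ren63}, and it is classical that such limit theorems force almost sure
fluctuations, cf.\ Rootz\'en \cite{Roo76}.

Section~\ref{S.prep} contains the freezing lemma and the construction of
$\tX_t$. Parts (a) and (b) are then proved in Sections~\ref{S.a} and~\ref{S.b}.

\section{Preparation for the proofs}\label{S.prep}

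Fix $t$, $z$, and $\mu$, and put $\kappa:=1+\beta\in(1,2)$. Then
\begin{equation}\label{exponents}
\beta+\kappa\gamma=\alpha\qquad\text{and}\qquad
\kappa\,\etab=\min\{\alpha-\beta,\kappa\}>1.
\end{equation}
Constants $C$ may depend on the model, on $t$, and on the exponents in use.

Let $p_s(y)=s^{-1/\alpha}p_1(s^{-1/\alpha}y)$ be the symmetric $\alpha$-stable
transition kernel, and set $G_s:=\ee^{as}p_s$. The functions $p_1$ and $p_1'$
are bounded, by Fourier inversion. They are also integrable, since $p_1$ is a
mixture of centered normal densities and hence unimodal. By scaling,
$\int p_s^{\kappa}=Cs^{-\beta/\alpha}$ and
$\int|p_s'|^{\kappa}=Cs^{-(\beta+\kappa)/\alpha}$. This gives the cases
$\delta=0$ and $\delta=1$ of
\begin{equation}\label{kernel}
\int_\R\dd y\,\bigl|p_s(y-h)-p_s(y)\bigr|^{\kappa}\,\leq\,
C\,h^{\kappa\delta}s^{-(\beta+\kappa\delta)/\alpha},
\qquad s,h>0,\ \ 0\leq\delta\leq1,
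\end{equation}
and the other cases follow by taking geometric means.

All we use about $X$ is its standard martingale description (see Dawson
\cite[Section~6.1]{Daw93} and Li \cite[Chapter~7]{Li11}), which we now state.
Let $(\F_s)$ be the usual augmentation of the filtration of $X$. The jumps of
$X$ have the form $r\delta_y$. The point measure $N$ of their times, sites, and
sizes has the \emph{compensator}
\begin{equation}\label{comp}
\hat N\bigl(\dd(s,y,r)\bigr)=\varrho\,\dd s\,X_s(\dd y)\,r^{-1-\kappa}\dd r,
\qquad\text{where}\quad \E X_s(\dd y)=\mu*G_s(y)\,\dd y
\end{equation}
and $\varrho>0$ is a constant. With $\tilde N:=N-\hat N$, write
\[
M_s(f):=\int_{(0,s]\times\R\times\R_+}\tilde N\bigl(\dd(v,y,r)\bigr)\,r f(v,y),
\qquad M(f):=M_t(f).
\]
For $s\in(0,t]$ and smooth $\varphi$ of compact support, the \emph{Green's
function representation} says that almost surely
\begin{equation}\label{Green}
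\langle X_s,\varphi\rangle=\langle\mu,G_s*\varphi\rangle+M(f)
\quad\text{with}\quad f(v,y)=\one_{\{v<s\}}\,G_{s-v}*\varphi(y).
\end{equation}

Our integrands come from the Banach space $\LL$ of real Borel functions $f$ on
$(0,t]\times\R$ with
\[
\|f\|^{\kappa}:=\int_0^t\dd s\,s^{-1/\alpha}\int_\R\dd y\,|f(s,y)|^{\kappa}
<\infty.
\]
Write $f_s:=f(s,\cdot)$. Since $\mu*G_s\leq Cs^{-1/\alpha}$ for $s\leq t$,
\begin{equation}\label{control}
\E\int_0^t\dd s\,\langle X_s,|f_s|^{\kappa}\rangle\,\leq\,C\,\|f\|^{\kappa}.
\end{equation}
Moreover, $\int_0^\infty\dd r\,r^{-1-\kappa}\min\{|rx|,|rx|^2\}=C|x|^{\kappa}$.
Hence $M_s(f)$ is well defined for $f\in\LL$, and it is linear in $f$
\cite[Section~II.1d]{JS03}. Finally, introduce the L\'evy exponent
\[
\psi(x):=\varrho\int_0^\infty\dd r\,r^{-1-\kappa}
\bigl(1-\ee^{\ii rx}+\ii rx\bigr),\qquad x\in\R.
\]
Directly from this definition, for $\theta>0$ and $x\neq0$,
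\begin{equation}\label{psi}
\psi(\theta x)=\theta^{\kappa}\psi(x),\qquad|\psi(x)|\leq C|x|^{\kappa},\qquad
\operatorname{Re}\psi(x)>0.
\end{equation}

\begin{lemma}[\textbf{Freezing the density}]\label{L.freeze}
Let $u\in[0,t)$, and let $f\in\LL$ vanish on $(0,u]\times\R$. Put
$\ell_s:=\int_\R\dd y\,\psi(f(s,y))$. Then, for every $\F_u$-measurable
random variable $\xi\geq0$,
\[
\E\,\biggl|\E\bigl[\ee^{\ii M(f)}\,\big|\,\F_u\bigr]
-\exp\Bigl(-\xi\int_u^t\dd s\,\ell_s\Bigr)\biggr|
\,\leq\,\int_u^t\dd s\ \E\bigl|\langle X_s,\psi(f_s)\rangle-\xi\ell_s\bigr|.
\]
\end{lemma}

\begin{proof}
By (\ref{psi}), $\ell$ is integrable and $\operatorname{Re}\ell\geq0$. Hence
the process
\[
Y_s:=\exp\Bigl(\ii M_s(f)-\xi\int_s^t\dd v\,\ell_v\Bigr),\qquad u\leq s\leq t,
\]
satisfies $|Y_s|\leq1$. The left hand side of the claim is
$\E\bigl|\E[Y_t-Y_u\,|\,\F_u]\bigr|$. By It\^o's formula and (\ref{comp}),
\begin{align*}
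Y_t-Y_u\,=\,&\int_{(u,t]\times\R\times\R_+}\tilde N\bigl(\dd(s,y,r)\bigr)\,
Y_{s-}\bigl(\ee^{\ii rf(s,y)}-1\bigr)\\
&-\int_u^t\dd s\,Y_s\bigl(\langle X_s,\psi(f_s)\rangle-\xi\ell_s\bigr).
\end{align*}
Since $\int_0^\infty\dd r\,r^{-1-\kappa}|\ee^{\ii rx}-1|^2=C|x|^{\kappa}$,
the first term is the increment of a square integrable martingale, by
(\ref{control}). It therefore vanishes on conditioning on $\F_u$. Using
$|Y_s|\leq1$ in the second term gives the claim.
\end{proof}

\begin{corollary}[\textbf{Moments}]\label{C.mom}
If $1\leq q<\kappa$, then $\E|M(f)|^q\leq C\|f\|^q$ for all $f\in\LL$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L.freeze} to $\theta f$, $\theta>0$, with $u=0$ and $\xi=0$.
By (\ref{psi}) and (\ref{control}), this gives
$\E[1-\cos\theta M(f)]\leq C\theta^{\kappa}\|f\|^{\kappa}$. Since
$|x|^q=C\int_0^\infty\dd\theta\,\theta^{-1-q}(1-\cos\theta x)$, we get
\[
\E|M(f)|^q\,\leq\,C\int_0^\infty\dd\theta\,\theta^{-1-q}
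\min\bigl\{1,\theta^{\kappa}\|f\|^{\kappa}\bigr\}\,=\,C\,\|f\|^q.\qedhere
\]
\end{proof}

For $s\in(0,t]$ and $x\in\R$, define
\begin{equation}\label{dens}
k_{s,x}(v,y):=\one_{\{v<s\}}\,G_{s-v}(y-x),\qquad
X_s(x):=\mu*G_s(x)+M(k_{s,x}).
\end{equation}
Here $k_{s,x}\in\LL$, because the substitution $v=sw$ gives
\begin{equation}\label{norm}
\|k_{s,x}\|^{\kappa}=C\,s^{1-\kappa/\alpha}\int_0^1\dd w\,
w^{-1/\alpha}(1-w)^{-\beta/\alpha}\,\ee^{\kappa as(1-w)}<\infty.
\end{equation}

\begin{lemma}[\textbf{The density field}]\label{L.dens}\leavevmode
\begin{itemize}
\item[(i)] The map $(s,x)\mapsto X_s(x)\in L^1(\PP)$ is continuous on
$(0,t]\times\R$, and it is bounded on $[u,t]\times\R$ for each $u\in(0,t)$.
\item[(ii)] For $s\in(0,t]$, $0<\delta<\etab$, and $1\leq q<\kappa$, there is a
constant $C_s$ with
\begin{equation}\label{incr}
\E\bigl|X_s(x)-X_s(x')\bigr|^q\,\leq\,C_s\,|x-x'|^{q\delta},\qquad x,x'\in\R.
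\end{equation}
\item[(iii)] For $s\in(0,t]$, the process $x\mapsto X_s(x)$ has a continuous
modification $\tX_s$, and $X_s(\dd x)=\tX_s(x)\,\dd x$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\mu*G_s(x)$ is jointly continuous, bounded by $Cs^{-1/\alpha}$,
and Lipschitz in $x$. So in (i) and (ii), by Corollary~\ref{C.mom}, we only
have to look at $k_{s,x}\in\LL$.

(i) If $(s_n,x_n)\to(s,x)$, then $k_{s_n,x_n}\to k_{s,x}$ almost everywhere,
and the norms converge by (\ref{norm}). In an $L^{\kappa}$-space these two
facts imply convergence in norm. Boundedness also follows from (\ref{norm}).

(ii) By (\ref{kernel}),
\[
\|k_{s,x}-k_{s,x'}\|^{\kappa}\,\leq\,C\,|x-x'|^{\kappa\delta}
\int_0^s\dd v\,v^{-1/\alpha}(s-v)^{-(\beta+\kappa\delta)/\alpha}.
\]
The integral is finite, since $\alpha>1$ and
$\beta+\kappa\delta<\beta+\kappa\gamma=\alpha$.

(iii) By (\ref{exponents}) we can have $q\delta>1$ in (\ref{incr}), so
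Kolmogorov's criterion provides $\tX_s$. For $\varphi$ as in (\ref{Green}), the
Bochner integral $\int\dd x\,\varphi(x)k_{s,x}$ in $\LL$ equals the function
$f$ appearing there. The bounded linear map $M:\LL\to L^1(\PP)$ commutes with
this integral. Thus $\int\dd x\,\varphi(x)\tX_s(x)=\langle X_s,\varphi\rangle$
almost surely, and it remains to let $\varphi$ run through a countable
determining family.
\end{proof}

\section{H\"older continuity: proof of Theorem~\ref{T}(a)}\label{S.a}

By (\ref{exponents}), we may fix $\delta\in(\eta,\etab)$ and $q\in(1,\kappa)$
such that $q\delta>1$. For $r>0$ put
\[
O(r):=\sup_{|x-z|\leq r}\bigl|\tX_t(x)-\tX_t(z)\bigr|.
\]
For $j\geq0$, divide $[z-r,z+r]$ into $2^{j+1}$ intervals of length $r2^{-j}$,
and let $K_j$ be the largest absolute increment of $\tX_t$ between the
endpoints of one of them. Bounding a maximum of $q$-th powers by their sum, we
get from (\ref{incr})
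\[
\E K_j\,\leq\,\bigl(C\,2^{j+1}(r2^{-j})^{q\delta}\bigr)^{1/q}
\,=\,C\,r^{\delta}\,2^{-j(\delta-1/q)}.
\]
Each division point can be reached from $z$ by crossing at most one interval of
each level $j$. By continuity, $O(r)\leq\sum_{j\geq0}K_j$, and so
$\E\,O(r)\leq Cr^{\delta}$ with $C$ independent of $r$. Splitting according to
$2^{-n-1}<|x-z|\leq2^{-n}$, we obtain
\[
\E\sup_{0<|x-z|\leq1}\frac{|\tX_t(x)-\tX_t(z)|}{|x-z|^{\eta}}
\,\leq\,\sum_{n\geq0}2^{(n+1)\eta}\,\E\,O(2^{-n})
\,\leq\,C\sum_{n\geq0}2^{-n(\delta-\eta)}\,<\,\infty.
\]
On $1\leq|x-z|\leq\epsilon$ the ratio is bounded by continuity. This proves
Theorem~\ref{T}(a).\hfill$\square$

\section{Optimality: proof of Theorem~\ref{T}(b)}\label{S.b}

Now let $\beta>(\alpha-1)/2$. Equivalently, $\beta+\kappa>\alpha$, that is,
$\etab=\gamma<1$. Set
\[
D_h:=h^{-\gamma}\bigl(\tX_t(z+h)-\tX_t(z)\bigr),\qquad
g(v,w):=p_v(w-1)-p_v(w).
\]
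Using (\ref{kernel}) with $\delta=0$ for $v\leq1$ and with $\delta=1$ for
$v>1$, we see that $|g|^{\kappa}$ is integrable over $(0,\infty)\times\R$.
By (\ref{psi}), so is $\psi(g)$, and
\[
\lambda:=\int_0^\infty\dd v\int_\R\dd w\ \psi\bigl(g(v,w)\bigr)
\quad\text{satisfies}\quad\operatorname{Re}\lambda>0.
\]
(In fact $\lambda$ is real, as $g(v,1-w)=-g(v,w)$, but we will not use this.)
Write $\F_{t-}:=\sigma\bigl(\bigcup_{u<t}\F_u\bigr)$.

\begin{lemma}[\textbf{Limit law of the increment}]\label{L.lim}
For all $A\in\F_{t-}$ and $\theta>0$,
\[
\lim_{h\downarrow0}\E\bigl[\one_A\,\ee^{\ii\theta D_h}\bigr]
\,=\,\E\bigl[\one_A\,W\bigr],\qquad\text{where}\quad
W:=\exp\bigl(-\lambda\theta^{\kappa}\tX_t(z)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $u\in(0,t)$ and put
$f^h(s,y):=\one_{\{s>u\}}\,h^{-\gamma}(k_{t,z+h}-k_{t,z})(s,y)$.
First we note that the times before $u$ do not contribute to $D_h$. Indeed,
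$\mu*G_t$ is Lipschitz, so (\ref{dens}), Corollary~\ref{C.mom}, and
(\ref{kernel}) with $\delta=1$ yield
\begin{equation}\label{early}
\E\bigl|D_h-M(f^h)\bigr|\,\leq\,C_u\,h^{1-\gamma}\,\longrightarrow\,0
\quad\text{as }h\downarrow0.
\end{equation}

Next apply Lemma~\ref{L.freeze} to $\theta f^h$, with $\xi=\tX_u(z)$. Put
$m(s,y):=\E|\tX_s(y)-\xi|$. By Lemma~\ref{L.dens}(iii), used for each fixed
$s$, and Fubini's theorem,
\begin{equation}\label{frozen}
\E\,\biggl|\E\bigl[\ee^{\ii\theta M(f^h)}\,\big|\,\F_u\bigr]
-\exp\Bigl(-\xi\iint\psi(\theta f^h)\Bigr)\biggr|
\,\leq\,\iint\bigl|\psi(\theta f^h)\bigr|\,m,
\end{equation}
where both double integrals are taken with respect to $\dd s\,\dd y$ over
$(u,t)\times\R$. Substitute $s=t-h^{\alpha}v$ and $y=z+hw$, where
$0<v<(t-u)h^{-\alpha}$. By scaling,
$f^h(s,y)=h^{-\gamma-1}\ee^{ah^{\alpha}v}g(v,w)$. Since
$\kappa(\gamma+1)=\alpha+1$, the powers of $h$ cancel:
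\[
\psi\bigl(\theta f^h(s,y)\bigr)\,\dd s\,\dd y
\,=\,\theta^{\kappa}\,\ee^{\kappa ah^{\alpha}v}\,
\psi\bigl(g(v,w)\bigr)\,\dd v\,\dd w.
\]
The exponential factor is at most $\ee^{\kappa|a|t}$, and $m$ is bounded and
continuous on $[u,t]\times\R$ by Lemma~\ref{L.dens}(i). Let
$c:=\theta^{\kappa}\int_0^\infty\dd v\int_\R\dd w\,|\psi(g(v,w))|$, which does
not depend on $u$. By dominated convergence, as $h\downarrow0$,
\[
\iint\psi(\theta f^h)\,\longrightarrow\,\lambda\theta^{\kappa}
\qquad\text{and}\qquad
\iint\bigl|\psi(\theta f^h)\bigr|\,m\,\longrightarrow\,c\,m(t,z).
\]
Also $\E|\ee^{-\lambda\theta^{\kappa}\xi}-W|\leq c\,m(t,z)$, because
$\operatorname{Re}\lambda>0$ and $|\lambda|\theta^{\kappa}\leq c$. Together
with (\ref{early}) and (\ref{frozen}), this gives
\[
\limsup_{h\downarrow0}\ \E\Bigl|\E\bigl[\ee^{\ii\theta D_h}\,\big|\,\F_u\bigr]
-W\Bigr|\,\leq\,2c\,m(t,z).
\]
Replacing $\one_A$ by $\PP(A\,|\,\F_u)$, and using
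$|\ee^{\ii\theta D_h}-W|\leq2$ to bound the error, we conclude that
\[
\limsup_{h\downarrow0}\,\bigl|\E\bigl[\one_A(\ee^{\ii\theta D_h}-W)\bigr]\bigr|
\,\leq\,2\,\E\bigl|\one_A-\PP(A\,|\,\F_u)\bigr|
+2c\,\E\bigl|\tX_t(z)-\tX_u(z)\bigr|.
\]
As $u\uparrow t$, the first term tends to zero by martingale convergence, and
the second by Lemma~\ref{L.dens}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}(b)]
For an integer $K\geq1$ let
\[
A_K:=\bigl\{|D_{1/n}|\leq K\ \text{for all }n\geq1\bigr\}.
\]
Each $\tX_t(x)$ is the $L^1$-limit of $\tX_u(x)$ as $u\uparrow t$, hence
$A_K\in\F_{t-}$. On $A_K$ we have $1-\cos\theta D_{1/n}\leq\theta^2K^2/2$ for
all $n$. Thus, by Lemma~\ref{L.lim},
\[
\operatorname{Re}\,\E\Bigl[\one_{A_K}\,\theta^{-\kappa}
\bigl(1-\ee^{-\lambda\theta^{\kappa}\tX_t(z)}\bigr)\Bigr]
\,\leq\,\tfrac12\,K^2\,\theta^{2-\kappa},\qquad\theta>0.
\]
The integrand is dominated by $|\lambda|\tX_t(z)$. Letting $\theta\downarrow0$
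and recalling that $\kappa<2$, we get
$\operatorname{Re}\lambda\cdot\E[\one_{A_K}\tX_t(z)]\leq0$. Therefore
$\tX_t(z)=0$ almost surely on $\bigcup_KA_K$. If the supremum in (b) is finite
for some $\epsilon>0$, then the sequence $(D_{1/n})$ is bounded, so one of the
events $A_K$ occurs. This finishes the proof.
\end{proof}

\begin{remark}[\textbf{The boundary case}]\label{R}
If $\beta=(\alpha-1)/2$, so that $\gamma=1$, the conclusion of (b) still holds:
$\tX_t$ is almost surely not Lipschitz at $z$ on $\{\tX_t(z)>0\}$. To see this,
use second differences throughout this section, that is, take
\begin{gather*}
D_h:=h^{-1}\bigl(\tX_t(z+h)-2\tX_t(z)+\tX_t(z-h)\bigr),\\
g(v,w):=p_v(w-1)-2p_v(w)+p_v(w+1),
\end{gather*}
and the corresponding $f^h$. The function $p_1''=p_{1/2}'*p_{1/2}'$ is bounded
and integrable. Hence $\mu*G_t$ has a bounded second derivative, and the
analogue of (\ref{kernel}) for second differences holds for
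$0\leq\delta\leq2$. The cases $\delta=0$ and $\delta=2$ show that
$|g|^{\kappa}$ is integrable, and the case $\delta=2$ gives (\ref{early}) with
the bound $C_uh$. These were the only uses of $\gamma<1$, and the rest of the
proof is unchanged.
\end{remark}

\begin{thebibliography}{FMW11}

\bibitem[BE65]{BE65}
B.~von Bahr and C.-G. Esseen.
\newblock Inequalities for the $r$th absolute moment of a sum of random
variables, $1\leq r\leq2$.
\newblock {\em Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem[Daw93]{Daw93}
D.A. Dawson.
\newblock Measure-valued Markov processes.
\newblock In {\em \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour
XXI--1991}, Lecture Notes in Math. 1541, pages 1--260. Springer, 1993.

\bibitem[FKM15]{FKM15}
M.~Foondun, D.~Khoshnevisan, and P.~Mahboubi.
\newblock Analysis of the gradient of the solution to a stochastic heat
equation via fractional Brownian motion.
\newblock {\em Stoch. Partial Differ. Equ. Anal. Comput.}, 3:133--158, 2015.
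arXiv:1406.5246.

\bibitem[FMW10]{FMW10}
K.~Fleischmann, L.~Mytnik, and V.~Wachtel.
\newblock Optimal local H\"older index for density states of superprocesses
with $(1+\beta)$-branching mechanism.
\newblock {\em Ann. Probab.}, 38(3):1180--1220, 2010.

\bibitem[FMW11]{FMW11}
K.~Fleischmann, L.~Mytnik, and V.~Wachtel.
\newblock H\"older index at a given point for density states of
super-$\alpha$-stable motion of index $1+\beta$.
\newblock {\em J. Theoret. Probab.}, 24:66--92, 2011. arXiv:0901.2315.

\bibitem[FP10]{FP10}
N.~Fournier and J.~Printems.
\newblock Absolute continuity for some one-dimensional processes.
\newblock {\em Bernoulli}, 16(2):343--360, 2010.

\bibitem[JS03]{JS03}
J.~Jacod and A.N. Shiryaev.
\newblock {\em Limit Theorems for Stochastic Processes}.
\newblock Springer, second edition, 2003.

\bibitem[Li11]{Li11}
Z.~Li.
\newblock {\em Measure-Valued Branching Markov Processes}.
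\newblock Springer, 2011.

\bibitem[MP03]{MP03}
L.~Mytnik and E.~Perkins.
\newblock Regularity and irregularity of $(1+\beta)$-stable super-Brownian
motion.
\newblock {\em Ann. Probab.}, 31(3):1413--1440, 2003.

\bibitem[MW15]{MW15}
L.~Mytnik and V.~Wachtel.
\newblock Multifractal analysis of superprocesses with stable branching in
dimension one.
\newblock {\em Ann. Probab.}, 43(5):2763--2809, 2015.

\bibitem[MW16]{MW16}
L.~Mytnik and V.~Wachtel.
\newblock {\em Regularity and Irregularity of Superprocesses with
$(1+\beta)$-stable Branching Mechanism}.
\newblock Springer, 2016. arXiv:1508.02081.

\bibitem[R\'en63]{Ren63}
A.~R\'enyi.
\newblock On stable sequences of events.
\newblock {\em Sankhy\=a Ser. A}, 25:293--302, 1963.

\bibitem[Roo76]{Roo76}
H.~Rootz\'en.
\newblock Fluctuations of sequences which converge in distribution.
\newblock {\em Ann. Probab.}, 4(3):456--463, 1976.

\bibitem[Tak89]{Tak89}
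K.~Takashima.
\newblock Sample path properties of ergodic self-similar processes.
\newblock {\em Osaka J. Math.}, 26(1):159--189, 1989.

\end{thebibliography}
\end{document}
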